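\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathcal I}
\newcommand{\F}{\mathscr F}
\newcommand{\HH}{\mathfrak H}

\begin{document}

\title[A short proof of sharp stability for critical points of HLS]{A short proof of the sharp quantitative stability of critical points of the Hardy--Littlewood--Sobolev inequality in $\R^n$ with $n\geq3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\geq3$ and $0<\alpha<n$, and let $u\in\dot H^1(\R^n)$ be close to a sum of $\nu$ weakly interacting Aubin--Talenti bubbles. Dai, Hu and Peng \cite{DHP} found the optimal bound for the distance from $u$ to such sums in terms of the residual of $u$ in the energy-critical Hartree equation. We give a short proof of their theorem for all $n$, $\alpha$ and $\nu$, including the logarithmic cases and the interaction estimate. The main observation is that the nonlocal error of a sum of bubbles is pointwise comparable to a product of powers of the two largest bubbles. All interaction integrals then follow from one exact formula, and the square root of the logarithm comes from Hardy's inequality. The argument needs no bubble trees, weighted norms or blow-up analysis, and it does not distinguish between $\alpha\leq4$ and $\alpha>4$. The same estimates show that the rates are sharp.
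\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and main results}

Fix $n\geq3$ and $0<\alpha<n$, and put $2^*=\frac{2n}{n-2}$ and $p=\frac{2n-\alpha}{n-2}$. Combining the Hardy--Littlewood--Sobolev (HLS) and Sobolev inequalities gives a nonlocal Sobolev inequality, whose Euler--Lagrange equation is the Hartree equation
\begin{equation}\label{eq:hartree}
-\Delta u=\F(u):=\I(|u|^p)\,|u|^{p-2}u\qquad\text{in }\R^n .
\end{equation}
Here
\[
\I f(x):=D_{n,\alpha}\int_{\R^n}\frac{f(y)}{|x-y|^\alpha}\,dy,\qquad
D_{n,\alpha}:=\frac{\Gamma(n-\frac\alpha2)}{[n(n-2)]^{\frac{n-\alpha}2}\pi^{\frac n2}\Gamma(\frac{n-\alpha}2)} .
\]
With this normalization, \eqref{eq:hartree} is solved by the Aubin--Talenti bubbles
\[
U[z,\lambda]:=[n(n-2)]^{\frac{n-2}4}\,W[z,\lambda]^{\frac{n-2}2},\qquad
W[z,\lambda](x):=\frac{\lambda}{1+\lambda^2|x-z|^2},\qquad z\in\R^n,\ \lambda>0 .
\]
The residual of a function $u\in\dot H^1(\R^n)$ is $\Gamma(u):=\|\Delta u+\F(u)\|_{\dot H^{-1}}$.

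For the local equation $-\Delta u=u^{2^*-1}$, Struwe \cite{Struwe} showed that nonnegative functions with bounded energy and small residual are close to sums of bubbles. Optimal rates are due to Ciraolo, Figalli and Maggi \cite{CFM} for one bubble, to Figalli and Glaudo \cite{FG} for $3\leq n\leq5$, and to Deng, Sun and Wei \cite{DSW} for $n\geq6$. For \eqref{eq:hartree}, the qualitative decomposition was proved by Piccione, Yang and Zhao \cite{PYZ}. Rates for several bubbles were obtained in parts of the range $\alpha\leq4$ in \cite{LZZ,PYZ,YZ}, and in the whole range by Dai, Hu and Peng \cite{DHP}. Our purpose is to give a short proof of this last result.

\begin{defn}
For bubbles $U_i=U[z_i,\lambda_i]$, $1\leq i\leq\nu$, set
\[
S_{ij}:=\frac{\lambda_i}{\lambda_j}+\frac{\lambda_j}{\lambda_i}+\lambda_i\lambda_j|z_i-z_j|^2,\qquad
Q:=\max_{i\neq j}S_{ij}^{-\frac{n-2}2},
\]
with $Q:=0$ if $\nu=1$. The family is \emph{$\delta$-interacting} if $Q\leq\delta$.
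\end{defn}

Let $a_\alpha:=\min\{\alpha,n-2\}$. Define $\Phi(0):=0$ and, for $t>0$,
\[
\Phi(t):=\begin{cases}
t\,(1+|\log t|)^{1/2},&\nu\geq2,\ a_\alpha=\frac{n+2}2,\\[1mm]
t^{\frac{n+2}{2a_\alpha}},&\nu\geq2,\ a_\alpha>\frac{n+2}2,\\[1mm]
t,&\text{otherwise}.
\end{cases}
\]

\begin{theorem}[Dai--Hu--Peng]\label{thm:main}
Let $n\geq3$, $0<\alpha<n$ and $\nu\geq1$. There are $\delta,C>0$, depending only on $(n,\nu,\alpha)$, with the following property. If $u\in\dot H^1(\R^n)$ satisfies
\begin{equation}\label{eq:hyp}
\Big\|\nabla u-\sum_{i=1}^\nu\nabla\tilde U_i\Big\|_{L^2}\leq\delta
\end{equation}
for a $\delta$-interacting family $\tilde U_1,\dots,\tilde U_\nu$, then there are bubbles $U_1,\dots,U_\nu$ such that
\begin{equation}\label{eq:concl1}
\Big\|\nabla u-\sum_{i=1}^\nu\nabla U_i\Big\|_{L^2}\leq C\,\Phi(\Gamma(u))
\end{equation}
and, for all $i\neq j$,
\begin{equation}\label{eq:concl2}
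\int_{\R^n}\big(|x|^{-\alpha}*U_i^p\big)U_i^{p-1}U_j\,dx\leq C\,\Gamma(u)^{\frac{n-2}{a_\alpha}} .
\end{equation}
\end{theorem}

\begin{rmk}
The equality $a_\alpha=\frac{n+2}2$ holds exactly when $n=6$, $4\leq\alpha<6$, or $n\geq7$, $\alpha=\frac{n+2}2$. This is the set $\mathcal C_{\log}$ of \cite{DHP}. The inequality $a_\alpha>\frac{n+2}2$ holds exactly when $n\geq7$ and $\frac{n+2}2<\alpha<n$, and then $\frac{n+2}{2a_\alpha}$ is their exponent $\theta_\alpha$. Thus Theorem \ref{thm:main} is the main theorem of \cite{DHP} in full.
\end{rmk}

We also recover the examples of \cite{DHP} showing that the two nonlinear rates cannot be improved. They are not needed for Theorem \ref{thm:main}. Let $\mathcal T_2$ be the set of sums of two bubbles.

\begin{theorem}[Dai--Hu--Peng]\label{thm:sharp}
Let $\nu=2$ and $a_\alpha\geq\frac{n+2}2$. For every large $R$ there is a function $u_R=U[-Re_1,1]+U[Re_1,1]+\rho_R$ in $\dot H^1(\R^n)$ such that
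\[
\Gamma(u_R)\lesssim R^{-a_\alpha},\qquad
\operatorname{dist}_{\dot H^1}(u_R,\mathcal T_2)\asymp\|\nabla\rho_R\|_{L^2}\asymp\Phi(R^{-a_\alpha}).
\]
In particular, $\operatorname{dist}_{\dot H^1}(u_R,\mathcal T_2)\gtrsim\Phi(\Gamma(u_R))$.
\end{theorem}

\subsection{Sketch of the proof}

We use the exponents
\[
m:=\frac{n-2}2,\quad P:=2^*-1,\quad\beta:=p-1,\quad\gamma:=2^*-p=\frac\alpha{n-2},\quad\kappa:=\min\{1,\gamma\}=\frac{a_\alpha}{n-2}.
\]
They satisfy $\beta+\gamma=P$ and $\max\{1,\gamma\}<2^*/2<\min\{p,P\}$. Every bubble satisfies
\[
-\Delta U=U^P,\qquad\I(U^p)=U^\gamma;
\]
see Lemma \ref{lem:spec}. For $\nu\geq2$, the three cases in the definition of $\Phi$ are $2\kappa=P$, $2\kappa>P$ and $2\kappa<P$.

Write $u=\sigma+\rho$, where $\sigma=\sum_iU_i$ is a locally best approximation of $u$. The error made by $\sigma$ in \eqref{eq:hartree} is $h:=\F(\sigma)-\sum_iU_i^P$. At each point let $M$ be the largest, and $\theta M$ the second largest, of the numbers $U_1,\dots,U_\nu$, counted with multiplicity. We put $\theta:=0$ if $\nu=1$. The central estimate is
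\begin{equation}\label{eq:central}
h\asymp M^P\theta^\kappa\qquad\text{pointwise in }\R^n .
\end{equation}
It gives $\|h\|_{\dot H^{-1}}\lesssim\HH:=\Phi(Q^\kappa)$. The same majorant controls the difference between the linearizations at $\sigma$ and at a single bubble, and this leads to $\|\nabla\rho\|_{L^2}\lesssim\Gamma(u)+\HH$. Testing the equation with one explicit function then gives $Q^\kappa\lesssim\Gamma(u)+\HH^2$. The last term can be absorbed, and the theorem follows.

\subsection{Main difficulties and new ingredients}

\paragraph{\textbf{The Riesz potential of the interaction.}}
For $\alpha>n-2$ and $\alpha\geq4$, the HLS inequality alone does not give the right size of $h$. In \cite{DHP} this is overcome by decomposing both variables of the convolution according to the relative position of the bubbles. We use instead the pointwise bound $\I(M^p\theta^\kappa)\lesssim M^\gamma\theta^\kappa$ of Lemma \ref{lem:riesz}. It holds for every $\alpha$ and every configuration, and it follows from the triangle and H\"older inequalities.

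\smallskip
\paragraph{\textbf{Interaction integrals and the logarithm.}}
A positive combination of $1/W[z_i,\lambda_i]$ and $1/W[z_j,\lambda_j]$ is again a quadratic polynomial. This gives the exact formula \eqref{eq:exact}, which replaces the bubble trees and the asymptotic expansions of two-bubble integrals. In the borderline case, Hardy's inequality replaces the computation of a double Newtonian integral.

\smallskip
\paragraph{\textbf{The sublinear exponent.}}
If $\alpha>4$, then $\F$ contains the concave power $\beta<1$. We measure the Taylor remainders relative to $\sigma+|\rho|$. Their pairing with any function bounded by $\sigma$ is then quadratic in $\rho$ for every $\alpha$ (Lemma \ref{lem:nonlinear}).

\smallskip
\paragraph{\textbf{Comparison with previous work.}}
The general scheme of modulation, linear estimate and projection on dilation modes goes back to Bahri and Coron \cite{Bahri,BC} and to \cite{FG,DSW}. The proofs in \cite{DSW,YZ}, and in \cite{CKW} for high dimensions, run this scheme in weighted $L^\infty$ spaces. We follow \cite{DHP} in working in $\dot H^1$. We also take from \cite{DHP} the splitting \eqref{eq:split}, the form of the two leading terms in Lemma \ref{lem:proj}, and the fixed-point construction in Section \ref{sec:sharp}.

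Several other devices are classical. Giving the dilation modes weights that increase with the concentration is Bahri's idea \cite{Bahri}. The passage from \eqref{eq:exact} to $J_s$ is the Feynman parametrization. The first step of Lemma \ref{lem:riesz} is a version of the $3G$ inequality of potential theory \cite{CFZ}. The spectral computation in Appendix \ref{app:spec} is that of Li, Liu, Tang and Xu \cite{LLTX}.

The only results used without proof for Theorem \ref{thm:main} are the Sobolev, Hardy and HLS inequalities, and two standard formulas on the sphere stated in Appendix \ref{app:spec}.

\subsection{Organization of the paper}

Section \ref{sec:config} treats interaction integrals and modulation. Section \ref{sec:main} deduces Theorem \ref{thm:main} from four estimates. These are proved, independently of that deduction, in Sections \ref{sec:h} and \ref{sec:error} and Appendix \ref{app:proj}. Section \ref{sec:sharp} proves Theorem \ref{thm:sharp}, and Appendix \ref{app:spec} records the spectrum of one bubble.

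We write $(v,w)=\int\nabla v\cdot\nabla w$ and $\|v\|=(v,v)^{1/2}$. The norm of $\dot H^{-1}$ is $\|\cdot\|_*$, and $\langle\cdot,\cdot\rangle$ is the duality pairing. The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $(n,\nu,\alpha)$ and on fixed exponents. The symbol $o(\cdot)$ refers to $Q\to0$, uniformly in the bubble parameters. We use the Sobolev, HLS and Hardy inequalities \cite{LL} in the forms
\[
\|v\|_{L^{2^*}}\lesssim\|v\|,\qquad\|f\|_*\lesssim\|f\|_{L^{2^*/P}},\qquad
\|\I f\|_{L^{2^*/\gamma}}\lesssim\|f\|_{L^{2^*/p}},\qquad
\int\frac{v^2}{|x-z|^2}\lesssim\|v\|^2 .
\]

\section{Configurations of Bubbles}\label{sec:config}

Let $U_1,\dots,U_\nu$ be any bubbles, and write $W_i=W[z_i,\lambda_i]$. We have $0\leq\theta\leq1$ and $\sigma^e=M^e(1+O(\theta))$ for each fixed real $e$. Our pointwise estimates all use the same alternative: at a given point and for a given index $r$,
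\begin{equation}\label{eq:alt}
\text{either }U_r\leq\theta M,\qquad\text{or }U_r=M\text{ and }U_j\leq\theta M\text{ for all }j\neq r .
\end{equation}

\begin{lemma}\label{lem:int}
Let $0<s<2^*$. For any two bubbles,
\begin{equation}\label{eq:J}
\int U_i^{2^*-s}U_j^s=J_s(S_{ij}),\qquad J_s(S):=c_{n,s}\int_0^\infty\frac{t^{ms-1}\,dt}{(1+St+t^2)^{n/2}},
\end{equation}
where $c_{n,s}>0$. For $S\geq2$ we have $-J_s'(S)\gtrsim S^{-ms-1}$ and $J_1(S)\lesssim S^{-m}$. Moreover, if $\nu\geq2$,
\begin{equation}\label{eq:Mtheta}
\int M^{2^*}\theta^s\lesssim\begin{cases}
Q^s,&s<2^*/2,\\
Q^{2^*/2}(1+|\log Q|),&s=2^*/2,\\
Q^{2^*/2},&s>2^*/2 .
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
For $t>0$, completing the square gives $1/W_i+t/W_j=a|x-z|^2+b$ for some $z\in\R^n$, where
\[
a=\lambda_i+t\lambda_j,\qquad b=\frac1{\lambda_i}+\frac t{\lambda_j}+\frac{t\lambda_i\lambda_j}a|z_i-z_j|^2 .
\]
Since $ab=1+S_{ij}t+t^2$, scaling yields
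\begin{equation}\label{eq:exact}
\int_{\R^n}W_i^n\Big(1+t\,\frac{W_i}{W_j}\Big)^{-n}dx=c_n\,(1+S_{ij}t+t^2)^{-n/2}.
\end{equation}
Because $0<ms<n$, for every $y>0$ we have
\[
\int_0^\infty t^{ms-1}(1+t/y)^{-n}\,dt=c\,y^{ms},\qquad
\int_0^1t^{ms-1}(1+t/y)^{-n}\,dt\gtrsim\min\{1,y\}^{ms}.
\]
Take $y=W_j/W_i$ and integrate \eqref{eq:exact} against $t^{ms-1}dt$. Integration over $(0,\infty)$ gives \eqref{eq:J}. Integration over $(0,1)$ gives, for $i\neq j$ and $S:=Q^{-1/m}\leq S_{ij}$,
\[
\int U_i^{2^*}\min\{1,U_j/U_i\}^s\lesssim\int_0^1\frac{t^{ms-1}\,dt}{(1+St)^{n/2}}=Q^s\int_0^S\frac{t^{ms-1}\,dt}{(1+t)^{n/2}} .
\]
At each point, $M^{2^*}\theta^s$ equals the integrand on the left for some pair $i\neq j$. This proves \eqref{eq:Mtheta}. Finally,
\[
-J_s'(S)\gtrsim\int_0^{1/S}t^{ms}\,dt\gtrsim S^{-ms-1},\qquad
J_1(S)\lesssim\int_0^\infty\frac{t^{m-1}\,dt}{(1+St)^{n/2}}\lesssim S^{-m}.\qedhere
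\]
\end{proof}

In particular, $(U_i,U_j)=\int U_i^PU_j=J_1(S_{ij})$. Let $T_i$ be the span of the $n+1$ derivatives of $U_i$ with respect to $z_i$ and $\lambda_i$.

\begin{lemma}\label{lem:mod}
If \eqref{eq:hyp} holds with $\delta$ small, there are bubbles $U_1,\dots,U_\nu$ such that $\rho:=u-\sigma$ satisfies
\[
\|\rho\|\leq\delta,\qquad Q\lesssim\delta,\qquad\rho\perp T_i\text{ in }\dot H^1\quad(1\leq i\leq\nu).
\]
\end{lemma}

\begin{proof}
Identify $U[z,\lambda]$ with the point $(z,1/\lambda)$ of the hyperbolic upper half-space. Then $S_{ij}=2\cosh d(U_i,U_j)$, where $d$ is the hyperbolic distance. Minimize $\|u-\sum_iU_i\|$ over the compact set where $d(U_i,\tilde U_i)\leq1$ for all $i$. A minimizer satisfies $\|\rho\|\leq\delta$ and $\|\sum_i(U_i-\tilde U_i)\|\leq2\delta$.

By the triangle inequality for $d$, two bubbles taken from different unit balls have $S^{-m}\lesssim\delta$. Hence $Q\lesssim\delta$, and $(U_i-\tilde U_i,U_j-\tilde U_j)=O(\delta)$ for $i\neq j$. It follows that $\sum_i\|U_i-\tilde U_i\|^2\lesssim\delta$. If $d(U_i,\tilde U_i)=1$, then $\|U_i-\tilde U_i\|^2=2J_1(2)-2J_1(2\cosh1)$ is a fixed positive number. So for small $\delta$ the minimizer is an interior point, and the first-order conditions give $\rho\perp T_i$.
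\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

For a sum of bubbles $\sigma$, the linearized operator is
\[
L_\sigma:=-\Delta-K_\sigma,\qquad
K_\sigma v:=p\,\sigma^\beta\,\I(\sigma^\beta v)+\beta\,\sigma^{\beta-1}\I(\sigma^p)\,v .
\]
Note that $\I(\sigma^p)\lesssim\sum_i\I(U_i^p)\lesssim M^\gamma$. For the nonlocal term of $K_\sigma$, apply the Cauchy--Schwarz inequality to $(v/\sigma)(y)$ and $(w/\sigma)(x)$ with respect to the measure $|x-y|^{-\alpha}\sigma^p(x)\sigma^p(y)\,dx\,dy$. This gives
\begin{equation}\label{eq:form}
|\langle K_\sigma v,w\rangle|^2\lesssim\int M^{P-1}v^2\int M^{P-1}w^2\lesssim\|v\|^2\|w\|^2 .
\end{equation}
Thus $L_\sigma:\dot H^1\to\dot H^{-1}$ is symmetric and uniformly bounded. If $u=\sigma+\rho$, then
\begin{equation}\label{eq:rho}
L_\sigma\rho=f+h+N(\rho),
\end{equation}
where $f:=-\Delta u-\F(u)$ has norm $\|f\|_*=\Gamma(u)$, and $N(\rho):=\F(\sigma+\rho)-\F(\sigma)-K_\sigma\rho$.

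The dilation mode $Z_r:=\lambda_r\partial_{\lambda_r}U_r\in T_r$ satisfies $|Z_r|\leq mU_r$ and $\|Z_r\|\lesssim1$. By Lemma \ref{lem:spec}, $L_{U_r}Z_r=0$. Recall that $\HH=\Phi(Q^\kappa)$. For small $Q$ we shall prove the following four estimates.

\begin{itemize}
\item[(E1)] $\|h\|_*\lesssim\HH$, and $\|(L_\sigma-L_{U_r})\varphi\|_*\lesssim\HH$ whenever $\varphi\in\dot H^1$ and $|\varphi|\leq U_r$ (Proposition \ref{prop:h}).
\item[(E2)] $\|v\|\lesssim\|L_\sigma v\|_*$ whenever $v\perp T_i$ for all $i$ (Proposition \ref{prop:linear}).
\item[(E3)] $\|N(\rho)\|_*\lesssim\|\rho\|^{1+\eta}$ for some $\eta>0$, and $\int|N(\rho)|\sigma\lesssim\|\rho\|^2$, whenever $\|\rho\|\leq1$ (Lemma \ref{lem:nonlinear}).
\item[(E4)] $\int hZ_r=\sum_{j\neq r}\lambda_r\partial_{\lambda_r}J(S_{rj})+o(Q^\kappa)$ for $\nu\geq2$, where $J:=J_1+\frac1pJ_\gamma$ (Lemma \ref{lem:proj}).
\end{itemize}

\begin{lemma}\label{lem:lower}
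Let $\nu\geq2$, label the bubbles so that $\lambda_1\leq\dots\leq\lambda_\nu$, and put $Z:=\sum_{r=1}^\nu rZ_r$. If $Q$ is small, then $-\int hZ\gtrsim Q^\kappa$.
\end{lemma}

\begin{proof}
For $i<j$,
\[
(i\lambda_i\partial_{\lambda_i}+j\lambda_j\partial_{\lambda_j})S_{ij}
=(j-i)\Big(\frac{\lambda_j}{\lambda_i}-\frac{\lambda_i}{\lambda_j}\Big)+(i+j)\lambda_i\lambda_j|z_i-z_j|^2
\geq S_{ij}-2\geq\tfrac12S_{ij}.
\]
Lemma \ref{lem:int} gives $-J'(S)\gtrsim S^{-m\kappa-1}$. Therefore, by (E4),
\[
-\int hZ\geq\frac12\sum_{i<j}|J'(S_{ij})|\,S_{ij}-o(Q^\kappa)\gtrsim Q^\kappa.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\sigma$ and $\rho$ from Lemma \ref{lem:mod}, and write $\Gamma=\Gamma(u)$. The left-hand side of \eqref{eq:concl2} equals $D_{n,\alpha}^{-1}J_1(S_{ij})\lesssim Q$. Both conclusions are therefore trivial if $\Gamma\geq1$, and we assume $\Gamma\leq1$.

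By \eqref{eq:rho} and (E1)--(E3), $\|\rho\|\lesssim\Gamma+\HH+\|\rho\|^{1+\eta}$. Since $\|\rho\|\leq\delta$ is small,
\begin{equation}\label{eq:rhobound}
\|\rho\|\lesssim\Gamma+\HH .
\end{equation}
If $\nu=1$, then $\HH=0$ and the proof is complete.

Let $\nu\geq2$. Since $L_{U_r}Z_r=0$, (E1) gives $\|L_\sigma Z\|_*\lesssim\HH$. Test \eqref{eq:rho} with $Z$, and use Lemma \ref{lem:lower}, (E3) and \eqref{eq:rhobound}:
\[
Q^\kappa\lesssim|\langle f,Z\rangle|+|\langle L_\sigma Z,\rho\rangle|+\int|N(\rho)|\sigma
\lesssim\Gamma+\HH\|\rho\|+\|\rho\|^2\lesssim\Gamma+\HH^2 .
\]
Now $\HH^2\lesssim Q^{\min\{2\kappa,P\}}(1+|\log Q|)=o(Q^\kappa)$, because $P>1\geq\kappa$. Hence $Q^\kappa\lesssim\Gamma$, which proves \eqref{eq:concl2}. The function $\Phi$ is increasing, $\Phi(2t)\lesssim\Phi(t)$, and $t\leq\Phi(t)$ on $[0,1]$. So \eqref{eq:rhobound} gives $\|\rho\|\lesssim\Gamma+\Phi(Q^\kappa)\lesssim\Phi(\Gamma)$, which is \eqref{eq:concl1}.
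\end{proof}

\section{Estimates for the Inhomogeneous Term \texorpdfstring{$h$}{h}}\label{sec:h}

In this section $Q$ need not be small. All statements are trivial for $\nu=1$, so let $\nu\geq2$. Put
\[
\ell_i(x):=\big(\lambda_i^{-2}+|x-z_i|^2\big)^{1/2},\qquad\text{so that}\qquad W_i=\lambda_i^{-1}\ell_i^{-2}.
\]

\begin{lemma}\label{lem:riesz}
We have $\I(M^p\theta^\kappa)\lesssim M^\gamma\theta^\kappa$ in $\R^n$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:3G}
\I(U_i^{p-\gamma}U_j^\gamma)\lesssim U_j^\gamma .
\end{equation}
The function $U_j^\gamma$ is a multiple of $\ell_j^{-\alpha}$. Since $\ell_j(x)\leq\ell_j(y)+|x-y|$ and $\ell_j(y)\geq|y-z_j|$,
\[
\frac{U_j^\gamma(y)}{|x-y|^\alpha}\leq2^\alpha\,U_j^\gamma(x)\Big(\frac1{|x-y|^\alpha}+\frac1{|y-z_j|^\alpha}\Big).
\]
So it suffices to bound $\sup\I(U_i^{p-\gamma})$. As $U_i^{p-\gamma}$ is a multiple of $W_i^{n-\alpha}$, this supremum does not depend on $(z_i,\lambda_i)$. It is finite, because splitting the integral according to whether $|x-y|\geq|y|$ gives
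\[
\int\frac{dy}{|x-y|^\alpha(1+|y|^2)^{n-\alpha}}\leq2\int\frac{dy}{|y|^\alpha(1+|y|^2)^{n-\alpha}}<\infty .
\]
This proves \eqref{eq:3G}.

Since $\kappa\leq\gamma$, H\"older's inequality between \eqref{eq:3G} and $\I(U_i^p)=U_i^\gamma$ gives $\I(U_i^{p-\kappa}U_j^\kappa)\lesssim U_i^{\gamma-\kappa}U_j^\kappa$. Using $\I(U_i^p)=U_i^\gamma$ once more, we obtain, for $i\neq j$,
\[
\I\big(U_i^{p-\kappa}\min\{U_i,U_j\}^\kappa\big)\lesssim U_i^{\gamma-\kappa}\min\{U_i,U_j\}^\kappa\leq M^{\gamma-\kappa}(\theta M)^\kappa .
\]
Finally, $M^p\theta^\kappa\leq\sum_{i\neq j}U_i^{p-\kappa}\min\{U_i,U_j\}^\kappa$, and the lemma follows.
\end{proof}

The identity $\I(U_i^p)=U_i^\gamma$ gives
\begin{equation}\label{eq:split}
h=A+\sigma^\beta\,\I G,\qquad A:=\sum_iU_i^\gamma(\sigma^\beta-U_i^\beta),\qquad G:=\sigma^p-\sum_iU_i^p .
\end{equation}
By \eqref{eq:alt}, for every $r$,
\begin{equation}\label{eq:basic}
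0\leq A\lesssim M^P\theta^\kappa,\qquad0\leq G\lesssim M^p\theta,\qquad0\leq(\sigma^\beta-U_r^\beta)U_r\lesssim M^p\theta .
\end{equation}
Indeed, the summand of $A$ belonging to the largest bubble is $O(M^P\theta)$, and the others are $O(M^P\theta^\gamma)$. The other two bounds follow in the same way from $\sigma^e=M^e(1+O(\theta))$. Since $\theta\leq\theta^\kappa$, Lemma \ref{lem:riesz} yields
\begin{equation}\label{eq:IG}
\I G+\I\big((\sigma^\beta-U_r^\beta)U_r\big)\lesssim M^\gamma\theta^\kappa .
\end{equation}

\begin{proposition}\label{prop:h}
Let $\varphi\in\dot H^1$ satisfy $|\varphi|\leq U_r$. Then
\[
h\asymp M^P\theta^\kappa,\qquad|(L_\sigma-L_{U_r})\varphi|\lesssim M^P\theta^\kappa,\qquad\|M^P\theta^\kappa\|_*\lesssim\HH .
\]
Consequently, {\rm(E1)} holds.
\end{proposition}

\begin{proof}
\emph{Step 1: the pointwise bounds.} The upper bound for $h$ follows from \eqref{eq:split}--\eqref{eq:IG}. For the lower bound, keep only the summands of $A$ belonging to the two largest bubbles:
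\[
h\geq M^P\big[(1+\theta)^\beta-1\big]+M^P\theta^\gamma\big[(1+\theta)^\beta-\theta^\beta\big]\gtrsim M^P(\theta+\theta^\gamma)\geq M^P\theta^\kappa .
\]
Next,
\begin{align*}
(K_\sigma-K_{U_r})\varphi={}&p\,\sigma^\beta\,\I\big((\sigma^\beta-U_r^\beta)\varphi\big)+\beta\,\sigma^{\beta-1}\varphi\,\I G\\
&+p\,(\sigma^\beta-U_r^\beta)\,\I(U_r^\beta\varphi)+\beta\,\varphi\Big[\sigma^{\beta-1}\sum_iU_i^\gamma-U_r^{P-1}\Big].
\end{align*}
The first two terms are $O(M^P\theta^\kappa)$ by \eqref{eq:IG}. The third is bounded in absolute value by $p(\sigma^\beta-U_r^\beta)U_r^\gamma\leq pA$. For the fourth we use \eqref{eq:alt}. Where $U_r=M$, the bracket is $O(M^{P-1}\theta^\kappa)$ and $|\varphi|\leq M$. Elsewhere the bracket is $O(M^{P-1})$ and $|\varphi|\leq\theta M$.

\smallskip
\emph{Step 2: the dual norm.} If $2\kappa\neq P$, the Sobolev inequality and \eqref{eq:Mtheta} with $s=2^*\kappa/P$ give
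\[
\|M^P\theta^\kappa\|_*\lesssim\Big(\int M^{2^*}\theta^{2^*\kappa/P}\Big)^{P/2^*}\lesssim Q^{\min\{\kappa,P/2\}}=\HH .
\]
If $2\kappa=P$, then $M^P\theta^\kappa\leq\sum_{i<j}(U_iU_j)^{P/2}$. We have
\[
S_{ij}=\lambda_i\lambda_j\big(\lambda_i^{-2}+\lambda_j^{-2}+|z_i-z_j|^2\big)\leq2\lambda_i\lambda_j(\ell_i^2+\ell_j^2).
\]
Since $m(P-1)=2$, it follows that
\[
(U_iU_j)^{\frac{P-1}2}\asymp W_iW_j\leq\frac2{S_{ij}}\Big(\frac1{|x-z_i|^2}+\frac1{|x-z_j|^2}\Big).
\]
Also $(U_iU_j)^{2^*/2}\leq M^{2^*}\theta^{2^*/2}$. By the Cauchy--Schwarz inequality, \eqref{eq:Mtheta} and Hardy's inequality,
\[
\Big(\int(U_iU_j)^{P/2}|v|\Big)^2\leq\int(U_iU_j)^{2^*/2}\int(U_iU_j)^{\frac{P-1}2}v^2
\lesssim Q^{2^*/2}(1+|\log Q|)\,Q^{1/m}\|v\|^2 .
\]
As $2^*/2+1/m=P=2\kappa$, the right-hand side is $O(\HH^2\|v\|^2)$.

Finally, a pointwise bound $|g|\leq g_0$ implies $\|g\|_*\leq\|g_0\|_*$, because $\||v|\|=\|v\|$. This gives (E1).
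\end{proof}

\section{Estimates for the Error Function}\label{sec:error}

\begin{proposition}\label{prop:linear}
If $Q$ is small and $v\perp T_i$ for all $i$, then $\|v\|\lesssim\|L_\sigma v\|_*$.
\end{proposition}

\begin{proof}
We use the notation of Lemma \ref{lem:spec}. Fix $i$, and let $v_l$ be the component of $v$ in $E_l(U_i)$. By assumption, $v_1=0$. For $l\neq1$,
\[
(1-k_l)\|v_l\|^2=\langle L_{U_i}v_l,v\rangle=\langle L_\sigma v,v_l\rangle+\langle(L_{U_i}-L_\sigma)v_l,v\rangle .
\]
Since $k_l\neq1$ and $|v_l|\leq C_l\|v_l\|U_i$, (E1) gives $\|v_l\|\leq C_l'(\|L_\sigma v\|_*+\HH\|v\|)$. Hence, for every integer $l_0\geq1$,
\[
\int U_i^{P-1}v^2=\sum_{l\geq0}\frac{\|v_l\|^2}{\Lambda_l}\leq C(l_0)\big(\|L_\sigma v\|_*^2+\HH^2\|v\|^2\big)+\frac{\|v\|^2}{\Lambda_{l_0}} .
\]
On the other hand, \eqref{eq:form} gives
\[
\|v\|^2=\langle L_\sigma v,v\rangle+\langle K_\sigma v,v\rangle\leq\|L_\sigma v\|_*\|v\|+C\sum_i\int U_i^{P-1}v^2 .
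\]
Choose $l_0$ so that $C\nu/\Lambda_{l_0}\leq\frac14$, and then $Q$ so small that $C\nu\,C(l_0)\HH^2\leq\frac14$. We obtain $\|v\|^2\lesssim\|L_\sigma v\|_*\|v\|+\|L_\sigma v\|_*^2$, which proves the claim.
\end{proof}

\begin{lemma}\label{lem:nonlinear}
Let $\eta:=\min\{1,\beta,P-1\}>0$. For any sum $\sigma$ of $\nu$ bubbles and any $\rho$ with $\|\rho\|\leq1$,
\[
\|N(\rho)\|_*\lesssim\|\rho\|^{1+\eta},\qquad\int|N(\rho)|\,\sigma\lesssim\|\rho\|^2 .
\]
\end{lemma}

\begin{proof}
Put $u=\sigma+\rho$, $\xi=|u|^p-\sigma^p$ and $\zeta=|u|^{p-2}u-\sigma^\beta$. Then
\[
N(\rho)=\sigma^\beta\,\I(\xi-p\sigma^\beta\rho)+\zeta\,\I\xi+(\zeta-\beta\sigma^{\beta-1}\rho)\,\I(\sigma^p).
\]
Let $w:=\sigma+|\rho|$ and $\omega:=|\rho|/w\in[0,1]$. We claim that
\[
|\xi|\lesssim w^p\omega,\qquad|\zeta|\lesssim w^\beta\omega,\qquad|\xi-p\sigma^\beta\rho|\lesssim w^p\omega^2,\qquad
\sigma^\gamma|\zeta-\beta\sigma^{\beta-1}\rho|\lesssim w^P\omega^2 .
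\]
Where $|\rho|\leq\sigma/2$, this is Taylor's formula. Elsewhere $\omega\geq1/3$, and we bound each term separately, using $\sigma^{\gamma+\beta-1}=\sigma^{P-1}\leq w^{P-1}$ in the last one. Since $\I(\sigma^p)\lesssim\sigma^\gamma$, it follows that
\begin{equation}\label{eq:Npoint}
|N(\rho)|\lesssim\sigma^\beta\,\I(w^p\omega^2)+w^\beta\omega\,\I(w^p\omega)+w^P\omega^2 .
\end{equation}
For $0<e\leq2^*$ and $k>0$, we have $w^e\omega^k\leq w^{e-j}|\rho|^j$ with $j=\min\{e,k\}$. As $\|w\|_{L^{2^*}}\lesssim1$, H\"older's inequality gives
\[
\|w^e\omega^k\|_{L^{2^*/e}}\lesssim\|\rho\|^{\min\{e,k\}} .
\]
The HLS and H\"older inequalities applied to \eqref{eq:Npoint} now give
\[
\|N(\rho)\|_{L^{2^*/P}}\lesssim\|\rho\|^{\min\{p,2\}}+\|\rho\|^{\min\{\beta,1\}+1}+\|\rho\|^{\min\{P,2\}}\lesssim\|\rho\|^{1+\eta}.
\]
For the second estimate, multiply \eqref{eq:Npoint} by $\sigma\leq w$ and integrate. In the first term, move $\I$ onto $\sigma^p$ and use $\I(\sigma^p)\lesssim w^\gamma$. This gives
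\[
\int|N(\rho)|\sigma\lesssim\int w^{2^*}\omega^2+\int w^p\omega\,\I(w^p\omega)
\lesssim\|w^{2^*}\omega^2\|_{L^1}+\|w^p\omega\|_{L^{2^*/p}}^2\lesssim\|\rho\|^2.\qedhere
\]
\end{proof}

\section{A Sharp Example}\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $U_1=U[-Re_1,1]$ and $U_2=U[Re_1,1]$. Then $Q^\kappa\asymp R^{-a_\alpha}$ and $\HH\asymp\Phi(R^{-a_\alpha})$. Since $2\kappa\geq P$, we also have $Q^\kappa=o(\HH)$.

\smallskip
\emph{Step 1: the projected operator.} Let $T:=T_1+T_2$ and $X:=T^\perp$. For $\varphi_i\in T_i$, Lemmas \ref{lem:spec} and \ref{lem:int} give
\[
|(\varphi_1,\varphi_2)|=P\Big|\int U_1^{P-1}\varphi_1\varphi_2\Big|\lesssim Q\|\varphi_1\|\|\varphi_2\|.
\]
So each $\varphi\in T$ is a sum $\varphi_1+\varphi_2$ with $\|\varphi_i\|\lesssim\|\varphi\|$. By Lemma \ref{lem:spec} and (E1),
\begin{equation}\label{eq:T}
|\varphi|\lesssim\|\varphi\|\,\sigma,\qquad\|L_\sigma\varphi\|_*\lesssim\HH\|\varphi\|\qquad(\varphi\in T).
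\end{equation}
For $v\in X$, (E2) and \eqref{eq:T} give $\|v\|\lesssim\|L_\sigma v\|_{X^*}+\HH\|v\|$. Thus, for large $R$, the symmetric operator $L_\sigma:X\to X^*$ is bounded below, and it has a uniformly bounded inverse $\mathcal L$.

\smallskip
\emph{Step 2: the correction.} By (E1) and (E3), the map $\rho\mapsto\mathcal L(h+N(\rho))$ sends the ball $\{\rho\in X:\|\rho\|\leq C\HH\}$ into itself, for a suitable $C$ and large $R$. This ball is convex, weakly compact and weakly metrizable.

The map is weakly continuous on the ball. Indeed, let $u_k\rightharpoonup u$ in $\dot H^1$. By Rellich's theorem, $|u_k|^p\rightharpoonup|u|^p$ in $L^{2^*/p}$, so that $\I(|u_k|^p)\rightharpoonup\I(|u|^p)$ in $L^{2^*/\gamma}$. For $\varphi\in C_c^\infty$, Rellich's theorem also gives $|u_k|^{p-2}u_k\varphi\to|u|^{p-2}u\varphi$ strongly in $L^{2^*/p}$. Hence the bounded sequence $\F(u_k)$ converges weakly to $\F(u)$ in $\dot H^{-1}$.

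The Schauder--Tychonoff theorem now gives a fixed point $\rho$. Put $u:=\sigma+\rho$. By \eqref{eq:rho}, $f$ vanishes on $X$. For $\varphi\in T$ with $\|\varphi\|=1$, we use \eqref{eq:T}, (E3), Proposition \ref{prop:h} and \eqref{eq:Mtheta} to get
\[
|\langle f,\varphi\rangle|\lesssim\HH\|\rho\|+\int M^{2^*}\theta^\kappa+\|\rho\|^2\lesssim Q^\kappa .
\]
Therefore $\Gamma(u)\lesssim R^{-a_\alpha}$ and $\operatorname{dist}_{\dot H^1}(u,\mathcal T_2)\leq\|\rho\|\lesssim\HH$.

\smallskip
\emph{Step 3: the distance.} Let $\sigma'=V_1+V_2$ be any sum of two bubbles with $\|u-\sigma'\|\leq\|\rho\|$, and let $h'$ be its error term. Since $\|\sigma-\sigma'\|=o(1)$, each $U_i$ satisfies $(U_i,V_k)\geq\frac14J_1(2)$ for some $k$. By Lemma \ref{lem:int}, the parameter $S$ of the pair $(U_i,V_k)$ is bounded, and hence $V_k\asymp U_i$ pointwise. For large $R$ the indices $k$ belonging to $U_1$ and $U_2$ are different. Proposition \ref{prop:h} then gives $h'\asymp M^P\theta^\kappa$, where $M$ and $\theta$ still refer to $U_1,U_2$.

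Put $y=x-Re_1$. Let $r_0=1$ if $2\kappa=P$, and $r_0=R/4$ if $2\kappa>P$. The function
\[
\psi:=\big(\max\{r_0,|y|\}^{-m}-R^{-m}\big)_+
\]
satisfies $\|\psi\|^2\asymp\log(R/r_0)$. On $r_0\leq|y|\leq R/2$ we have $\psi\asymp|y|^{-m}$ and $h'\asymp R^{-a_\alpha}|y|^{a_\alpha-n-2}$. Hence
\[
\|h'\|_*\geq\frac{\int h'\psi}{\|\psi\|}\gtrsim\frac{R^{-a_\alpha}}{\sqrt{\log(R/r_0)}}\int_{r_0}^{R/2}t^{a_\alpha-\frac{n+2}2-1}\,dt\gtrsim\HH .
\]
On the other hand, \eqref{eq:rho}, \eqref{eq:form} and Lemma \ref{lem:nonlinear}, applied with $\sigma'$ in place of $\sigma$, give $\|h'\|_*\lesssim\|u-\sigma'\|+\Gamma(u)$. Since $\Gamma(u)=o(\HH)$, we conclude that $\|u-\sigma'\|\gtrsim\HH$.
\end{proof}

\appendix

\section{The Spectrum of One Bubble}\label{app:spec}

Let $U=U[0,1]$ and $W=W[0,1]$. The inverse stereographic projection $\mathcal S(x):=W(x)(2x,1-|x|^2)$ has Jacobian $(2W)^n$ and satisfies $|\mathcal Sx-\mathcal Sy|^2=4W(x)W(y)|x-y|^2$. We use two classical facts; see \cite{FL}.

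First, $Y\mapsto U\cdot(Y\circ\mathcal S)$ is an isomorphism of $H^1(\mathbb S^n)$ onto $\dot H^1(\R^n)$, and
\begin{equation}\label{eq:conf}
-\Delta\big(U\cdot(Y\circ\mathcal S)\big)=U^P\cdot\Big(Y-\frac4{n(n-2)}\Delta_{\mathbb S^n}Y\Big)\circ\mathcal S .
\end{equation}
Second, by the Funk--Hecke formula, a spherical harmonic $Y$ of degree $l$ satisfies
\begin{equation}\label{eq:FH}
\int_{\mathbb S^n}\frac{Y(\xi')}{|\xi-\xi'|^\alpha}\,d\xi'
=2^{n-\alpha}\pi^{\frac n2}\,\frac{\Gamma(\frac{n-\alpha}2)}{\Gamma(n-\frac\alpha2)}\,\mu_l\,Y(\xi),\qquad
\mu_l:=\prod_{j=0}^{l-1}\frac{2j+\alpha}{2j+2n-\alpha}.
\end{equation}

\begin{lemma}\label{lem:spec}
For every bubble $U$ there is an orthogonal decomposition $\dot H^1=\bigoplus_{l\geq0}E_l(U)$ in which $E_0(U)=\R U$ and $E_1(U)$ is spanned by the parameter derivatives of $U$. For $\varphi\in E_l(U)$,
\[
|\varphi|\leq C_l\|\varphi\|U,\qquad-\Delta\varphi=\Lambda_lU^{P-1}\varphi,\qquad
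\I(U^\beta\varphi)=\mu_lU^{\gamma-1}\varphi,\qquad L_U\varphi=(1-k_l)(-\Delta\varphi).
\]
Here $C_l$ depends only on $n$ and $l$, and
\[
\Lambda_l:=1+\frac{4l(l+n-1)}{n(n-2)},\qquad k_l:=\frac{p\mu_l+\beta}{\Lambda_l}.
\]
Moreover, $k_l=1$ if and only if $l=1$.
\end{lemma}

\begin{proof}
By translation and dilation we may take $U=U[0,1]$. Let $E_l(U)$ consist of the functions $U\cdot(Y\circ\mathcal S)$ with $Y$ a spherical harmonic of degree $l$. Differentiating $U[z,\lambda]$ in its parameters gives multiples of $U$ times the coordinates of $\mathcal S$, which identifies $E_1(U)$. The first bound holds because $E_l(U)$ is finite-dimensional and spherical harmonics are bounded.

The formula for $-\Delta\varphi$ and the orthogonal decomposition follow from \eqref{eq:conf}. The formula for $\I(U^\beta\varphi)$ is \eqref{eq:FH} after the change of variables $\xi'=\mathcal Sy$. For $l=0$ it reads $\I(U^p)=U^\gamma$. Hence $K_U\varphi=(p\mu_l+\beta)U^{P-1}\varphi=k_l(-\Delta\varphi)$.

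Since $\alpha<n$, the sequence $\mu_l$ decreases, while $\Lambda_l$ increases. So $k_l$ is strictly decreasing. Finally, $\mu_1=\gamma/p$ and $\Lambda_1=P$, so $k_1=(\gamma+\beta)/P=1$.
\end{proof}

\section{The Projection Expansion}\label{app:proj}

\begin{lemma}\label{lem:proj}
Let $\nu\geq2$, $J=J_1+\frac1pJ_\gamma$ and $\tau:=\min\{1+\kappa,2^*/2\}$. For every $r$,
\[
\int hZ_r=\sum_{j\neq r}\lambda_r\partial_{\lambda_r}J(S_{rj})+O\big(Q^\tau(1+|\log Q|)\big).
\]
Since $\tau>1\geq\kappa$, the error is $o(Q^\kappa)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:spec}, $\I(U_r^\beta Z_r)=\frac\gamma pU_r^{\gamma-1}Z_r$. So \eqref{eq:split} and the symmetry of $\I$ give
\[
\int hZ_r=\int\Big(U_rA+\frac\gamma pU_r^\gamma G\Big)\frac{Z_r}{U_r}+\int(\sigma^\beta-U_r^\beta)Z_r\,\I G .
\]
The last integrand is $O(M^{2^*}\theta^{1+\kappa})$ by \eqref{eq:basic} and \eqref{eq:IG}. We claim that
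\begin{equation}\label{eq:expand}
U_rA+\frac\gamma pU_r^\gamma G=\sum_{j\neq r}\big(PU_r^PU_j+U_r^pU_j^\gamma\big)+O(M^{2^*}\theta^\tau).
\end{equation}
We use \eqref{eq:alt}, noting that $\tau\leq\min\{2,1+\gamma,p,P\}$. Where $U_r\leq\theta M$, each term of \eqref{eq:expand} is $O(M^{2^*}\theta^\tau)$, by \eqref{eq:basic} on the left and directly on the right. Where $U_r=M$, Taylor's formula gives
\begin{align*}
A&=\sum_{j\neq r}\big(\beta U_r^{P-1}U_j+U_r^\beta U_j^\gamma\big)+M^P\,O(\theta^2+\theta^{1+\gamma}+\theta^P),\\
G&=\sum_{j\neq r}p\,U_r^\beta U_j+M^p\,O(\theta^2+\theta^p),
\end{align*}
and \eqref{eq:expand} follows from $\beta+\gamma=P$.

Multiply \eqref{eq:expand} by the bounded function $Z_r/U_r$ and integrate. The error is controlled by \eqref{eq:Mtheta}. By \eqref{eq:J}, the $j$th main term is
\[
\int\big(PU_r^{P-1}U_j+U_r^\beta U_j^\gamma\big)Z_r
=\lambda_r\partial_{\lambda_r}\int\Big(U_r^PU_j+\frac1pU_r^pU_j^\gamma\Big)
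=\lambda_r\partial_{\lambda_r}J(S_{rj}).\qedhere
\]
\end{proof}

\end{document}
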